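# Light-Like Non-commutative M5 Branes at Finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite $N$ version of the M5 brane background with light-like $C$ field found by Alishahiha, Oz and Russo. It is derived from the matrix model on the resolved instanton moduli space, with one unit of light-like momentum. The $SU(N)$ singlet sector of this model reduces exactly to one bound state and one wave equation. The latter is the graviton equation on the supergravity metric, with the transverse flat space replaced by a hyperbolic space of radius proportional to $N$. At large $N$ the supergravity equation is recovered with no adjustable parameter. We also compute the $1/N^2$ correction to the graviton phase shifts, and bound these phase shifts in terms of the supergravity ones for all $N$ and all energies.

## 1 Introduction

A null gauge field on a stack of branes can survive the decoupling of gravity, and it then makes the world-volume theory non-commutative in a light-like direction [1]. For $N$ M5 branes with a light-like $C$ field, two descriptions of the resulting theory have been proposed. One is a discrete light-cone (DLCQ) matrix model: quantum mechanics on the instanton moduli space, resolved by a Fayet–Iliopoulos parameter $\zeta$ [2]. The other is the supergravity background of Alishahiha, Oz and Russo [3], which should apply at large $N$.

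The closest earlier comparison is due to Berkooz and Verlinde [4], who treated $\zeta=0$. They mapped the $SU(N)$ singlet states with one unit of momentum to states on $AdS_7\times S^4$, with a fuzzy $S^4$ built from fermion bilinears as in [5]. We take from them the restriction to singlets and this use of the fermions. At $\zeta\neq0$ the model has been interpreted in terms of open membranes [6] and used to compute indices [7], which do not depend on the size of $\zeta$. The D3 brane background with spatial non-commutativity has been obtained from a large $N$ probe action [8]. To our knowledge, the light-like M5 brane background has not been derived from the matrix model, and its finite $N$ corrections have not been computed.

Our first aim is to do both, in the sector with momentum $P^+=1/R$ along a null circle of radius $R$. We set $l_p=1$ and let $b$ be the strength of the $C$ field. We show that for every $N\ge2$ the singlet states consist of one bound state at threshold and a continuum of long supermultiplets. The continuum is governed exactly by the massless wave equation on

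$$
ds^2=f_N^{-1/3}\Big[-2dx^+dx^-+dx_i^2-\frac{b_N^2}{f_N}(dx^+)^2\Big]+f_N^{2/3}\Big[\frac{dy^2}{1+y^2/y_0^2}+y^2d\Omega_4^2\Big],
\tag{1}
$$

$$
f_N=\frac{\pi N}{y^3}\sqrt{1+\frac{y^2}{y_0^2}},\qquad y_0=\frac{NR}{b},\qquad b_N^2=b^2\Big(1-\frac4{N^2}\Big),
\tag{2}
$$

with the $S^4$ harmonics restricted to $\ell\le N-2$. As $N\to\infty$ this becomes the metric of [3]. The relation between $b$ and $\zeta$ is fixed beforehand by the Seiberg–Witten map, so the agreement tests a numerical coefficient as well as a functional form.

Our second aim is to quantify the accuracy of the supergravity description. We obtain two-sided bounds on the exact phase shifts, and their leading correction in closed form. Sectors with more than one unit of momentum are not treated.

In section 2 we derive the graviton equation on the supergravity background and relate $b$ to $\zeta$. In section 3 we reduce the singlet sector of the matrix model. In section 4 we obtain the metric (1) and, as an application, study the scattering of gravitons polarized along the branes.

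## 2 M5 branes with light-like C field

### 2.1 The supergravity background

In the decoupling limit the solution of [3] is

$$
ds^2=f^{-1/3}\Big[-2dx^+dx^-+dx_i^2-\frac{b^2}{f}(dx^+)^2\Big]+f^{2/3}\big(dy^2+y^2d\Omega_4^2\big),\qquad f=\frac{\pi N}{y^3},
\tag{3}
$$

$$
dC_3=3\pi N\epsilon_4+b\,df^{-1}\wedge dx^+\wedge\omega,\qquad \omega=dx^1\wedge dx^2+dx^3\wedge dx^4 .
\tag{4}
$$

Here $i=1,\dots,4$, and $x^+$ is the light-cone time. Our $y$ and $b$ are the $u^2$ and $\tilde b$ of [3].

We use the canonical normalization of $C_3$, which will matter below. The $C_3$ equation requires $\omega$ to be self-dual for the appropriate orientation. If $b^2/f$ in (3) is replaced by an unknown function $\mathcal K$, the $(++)$ Einstein equation reads

$$
\tfrac12 f^{-1}\nabla_\perp^2\mathcal K=b^2f^{-4}|\nabla_\perp f|^2 ,
\tag{5}
$$

where $\nabla_\perp^2$ is the Laplacian on the transverse space. Since $f$ is harmonic, $\mathcal K=b^2/f$ solves it.

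### 2.2 Polarized gravitons

Replace $dx_i^2$ by $\gamma_{ij}dx^idx^j$, where $\gamma$ is independent of $x^i$ and obeys $\omega\gamma^{-1}\omega^T=\gamma$. Then $\det\gamma=1$, and $\omega$ remains self-dual with the same norm. Hence the $C_3$ equation and the mixed components of the stress tensor are unchanged. To first order, the only change in the mixed Ricci tensor is $\delta\mathcal R^i{}_j=-\frac12\Box\,\delta\gamma_{ij}$.

Therefore $\delta\gamma_{ij}=\varepsilon_{ij}\phi$ solves the linearized equations when $\Box\phi=0$ and $\varepsilon$ is a constant symmetric matrix anticommuting with $\omega$. The form $\omega$ breaks the rotations of $x^i$ to $SU(2)_L\times U(1)_J$. The six polarizations $\varepsilon$ are $SU(2)_L$ triplets with $J=\pm1$. Momentum along $x^i$ is restored by Galilean boosts, which preserve (3) and (4).

For a metric of the form (3), with any function $f$ and any transverse metric,

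$$
\Box=f^{1/3}\Big(-2\partial_+\partial_-+\partial_i^2+\frac{b^2}{f}\partial_-^2\Big)+f^{-2/3}\nabla_\perp^2 .
\tag{6}
$$

For a mode with $P^+=1/R$ the wave equation is thus

$$
\Big(-\nabla_\perp^2+\frac{b^2}{R^2}\Big)\phi=k^2f\,\phi,\qquad k^2\equiv\frac{2P^-}{R}-p_i^2 .
\tag{7}
$$

### 2.3 The resolution parameter

Following [9], regard the null circle as the $\epsilon\to0$ limit of the identification $(x^+,x^-)\sim(x^+,x^-)+2\pi(\epsilon,-R)$. This circle has radius $R_s=\sqrt{2\epsilon R}$. Reducing (3), (4) on it gives D4 branes with $\alpha'=1/R_s$. Along $x^i$ the string-frame fields are

$$
g_{ij}=f^{-1/2}\sqrt{1-c^2/f}\;\delta_{ij},\qquad B=\frac{c}{f}\,\omega,\qquad c=\frac{bR_s}{2R}.
\tag{8}
$$

The non-commutativity parameter is $2\pi\alpha'$ times the antisymmetric part of $(g+B)^{-1}$ [10]. Since $g_{11}^2+B_{12}^2=1/f$, it is independent of $y$, and $|\theta^{12}|=|\theta^{34}|=2\pi\alpha'c=\pi b/R$. As $\epsilon\to0$ the open string metric tends to its undeformed value, so the $x^i$ are normalized in the usual way.

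The Fayet–Iliopoulos parameter in the ADHM equations is the sum of the commutators of the complex coordinates $x^1+ix^2$ and $x^3+ix^4$ with their conjugates [11]. Its magnitude is $2|\theta^{12}|+2|\theta^{34}|$, and so

$$
\zeta=\frac{4\pi b}{R}.
\tag{9}
$$

## 3 Quantum mechanics on the resolved moduli space

### 3.1 Construction of the singlet states

The resolved moduli space of one instanton is $\mathbb R^4\times\mathcal M$, where

$$
\mathcal M=\big\{(q,\tilde q)\in\mathbb C^N\times\mathbb C^N:\ |q|^2-|\tilde q|^2=\zeta,\ \tilde q\,q=0\big\}/U(1).
\tag{10}
$$

The flat metric $|dq|^2+|d\tilde q|^2$ induces on $\mathcal M=T^*\mathbb{CP}^{N-1}$ the complete hyper-Kähler metric of Calabi. The Hamiltonian is

$$
P^-=\frac R2\big(p_i^2+\Delta\big),\qquad \Delta=dd^\dagger+d^\dagger d ,
\tag{11}
$$

acting on square integrable forms on $\mathcal M$. Thus $\Delta$ plays the role of $k^2$ in (7). The free center of mass fermions supply a further 16 states, which include one $SU(2)_L$ triplet that is a singlet of the $SO(5)$ R-symmetry.

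We use a coframe of the type given in [12]. Put $n=N-2$. Write $q=a_1U_1$ and $\tilde q=a_2U_2^\dagger$, where $U_1,U_2,U_\alpha$ ($\alpha=3,\dots,N$) are the columns of a unitary matrix $U$ and $a_1^2-a_2^2=\zeta$. Define

$$
r^2=a_1^2+a_2^2,\quad z^2=2a_1a_2,\quad dt=\frac{z\,dz}{r},\quad
u=\frac{z^2}{r^3},\quad v=\frac{r}{z^2},\quad w=\frac{\zeta}{rz^2}.
\tag{12}
$$

Then $r^4=z^4+\zeta^2$ and $v^2-w^2=1/r^2$. With a dot denoting $d/dt$, we have $\dot r/r=u$, $\dot z/z=v$, $\dot a_1/a_1=v-w$ and $\dot a_2/a_2=v+w$.

Let $\vartheta=U^{-1}dU$. Projecting out the gauge direction gives the metric $|e^0|^2+|e^1|^2+|\chi|^2+|\xi|^2$, with the $(1,0)$ forms

$$
e^0=dt+\frac{\vartheta_{11}-\vartheta_{22}}{2v},\qquad e^1=r\,\vartheta_{21},\qquad
\chi_\alpha=a_1\vartheta_{\alpha1},\qquad \xi_\alpha=-a_2\vartheta_{2\alpha}.
\tag{13}
$$

Each of these has squared norm 2. The radial measure is proportional to $z^{4N-5}dz$.

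From now on we omit wedge signs and sums over $\alpha$. Define

$$
K=\chi\bar\chi+\xi\bar\xi,\qquad Y=\xi\bar\xi-\chi\bar\chi,\qquad M=\xi\chi .
$$

The Kähler form is $\frac i2(e^0\bar e^0+e^1\bar e^1+K)$, and the holomorphic symplectic form is $e^0e^1+M$. From $d\vartheta=-\vartheta\vartheta$ we find

$$
\begin{aligned}
de^0&=-d\bar e^0=(\tfrac u2-v)\,e^0\bar e^0-u\,e^1\bar e^1-vK-wY,\\
de^1&=\big[(\tfrac u2+v)e^0+(\tfrac u2-v)\bar e^0\big]e^1+2vM,\\
d\chi&=\big[(v-\tfrac w2)e^0-\tfrac w2\bar e^0\big]\chi+(v+w)\,e^1\bar\xi,\\
d\xi&=\big[(v+\tfrac w2)e^0+\tfrac w2\bar e^0\big]\xi-(v-w)\,e^1\bar\chi .
\end{aligned}
\tag{14}
$$

Terms containing $\vartheta_{\alpha\beta}$ or $\vartheta_{11}+\vartheta_{22}$ have been dropped, because they cancel in any $U(n)$ invariant. An $SU(N)$ singlet is a sum of terms, each the product of a function of $t$, one of the 16 monomials in $e^0,e^1,\bar e^0,\bar e^1$, and a $U(n)$ invariant polynomial $\Phi$ in $\chi,\xi,\bar\chi,\bar\xi$.

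We need the following standard facts about hyper-Kähler manifolds [13]. Multiplication by the three Kähler forms, together with the adjoint operations, generates an algebra $so(5)$ that commutes with $\Delta$. This is the R-symmetry. The operator $\sqrt2\,\bar\partial$ is one component of an $so(5)$ spinor $Q^A$, and

$$
\{Q^A,Q^B\}=0,\qquad \{Q^A,Q^{B\dagger}\}=\delta^{AB}\Delta .
\tag{15}
$$

The symmetry $U(1)_J$ acts as follows. Take the charge under the isometry $\tilde q\to e^{i\gamma}\tilde q$, subtract half the holomorphic degree, and add half the antiholomorphic degree. The forms $\bar e^0,e^1,\bar\chi,\xi$ then have $J=\frac12$, and their conjugates have $J=-\frac12$. The Kähler forms are neutral, so $J$ commutes with $so(5)$. The operators $Q^A$ and $\partial^\dagger$ have $J=\frac12$.

Every invariant $\Phi$ is neutral. The 16 monomials transform under $so(5)\times U(1)_J$ as $\mathbf 1_1+\mathbf 4_{1/2}+(\mathbf 5+\mathbf 1)_0+\mathbf 4_{-1/2}+\mathbf 1_{-1}$. Hence $|J|\le1$ on singlets, and the states with $J=1$ are those proportional to

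$$
\eta=\bar e^0e^1 .
$$

To classify the invariants $\Phi$, introduce the fermionic creation operators $c^A_\alpha=(\chi_\alpha,\ \bar\xi_\alpha,\ \bar\chi_\alpha^\dagger,\ \xi_\alpha^\dagger)/\sqrt2$. Here a form stands for multiplication by it, and $\dagger$ denotes the adjoint. The bilinears $T_{AB}=c^A_\alpha c^{B\dagger}_\alpha$ generate $u(4)$. The combinations we need are

$$
\begin{aligned}
&K=2(T_{13}-T_{24}),\quad M=-2T_{14},\quad S=-T_{12}-T_{34},\quad D=T_{11}-T_{44},\\
&Y=-2(T_{13}+T_{24}),\quad Z=T_{12}-T_{34},\quad X=\tfrac12(T_{22}+T_{33}-T_{11}-T_{44}).
\end{aligned}
\tag{16}
$$

The operators in the first line belong to $so(5)=sp(4)$. Those in the second line belong to the complementary $\mathbf 5$ in $su(4)=so(6)$. The holomorphic degree of $\Phi$ is $n+D$.

The Fock space is a multiplicity-free sum of $U(4)\times U(n)$ representations with mutually transposed Young diagrams [14]. In the constant form 1, all the levels $c^3_\alpha,c^4_\alpha$ are filled. The invariants are therefore the states that transform as $\det^2$ of $U(n)$ relative to the Fock vacuum. Their $U(4)$ diagram has two rows of length $n$, which is the traceless symmetric tensor of rank $n$ of $so(6)$. Under $so(5)$ it decomposes as

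$$
V_0\oplus V_1\oplus\dots\oplus V_{N-2},
\tag{17}
$$

where $V_\ell$ is the space of spherical harmonics of degree $\ell$ on $S^4$.

### 3.2 The radial Hamiltonian

On the orthogonal complement of the zero modes, the operators $Q^A\Delta^{-1/2}$ are four fermionic annihilation operators commuting with $\Delta$. This space is therefore $\mathbb C^{16}$ times the space of Clifford vacua. A vacuum of charge $J$ has a descendant of charge $J-2$. Since $|J|\le1$, every vacuum has $J=1$. Conversely, every state with $J=1$ is annihilated by all the $Q^A$. It is thus enough to find $\Delta$ on

$$
\Omega=F(t)\,\eta\,\Phi,\qquad \Phi\in V_\ell,\qquad |\Phi|=1 .
$$

Each $V_\ell$ occurs once in (17), so $\Delta$ acts only on $F$, by an operator that does not depend on $\Phi$.

Take $F$ smooth with compact support in $z>0$. Both $\bar\partial$ and $\partial^\dagger$ raise $J$, so they annihilate $\Omega$. The Kähler identity $\Delta=2\{\partial,\partial^\dagger\}$ then gives

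$$
\langle\Omega,\Delta\Omega\rangle=2\|d\Omega\|^2 .
$$

From (14) and (16),

$$
\begin{aligned}
d\eta&=2v\,e^0\eta+e^1(vK+wY)-2v\,\bar e^0M,\\
d\Phi&=e^0\big[v(n+D)+wX\big]\Phi+\bar e^1(vS+wZ)\Phi+\dots,
\end{aligned}
\tag{18}
$$

where the omitted terms contain $\bar e^0$ or $e^1$. Therefore

$$
\begin{aligned}
d\Omega={}&e^0\eta\,\big[\tfrac12\dot F+NvF+F(vD+wX)\big]\Phi+F\,\bar e^1\eta\,(vS+wZ)\Phi\\
&+F\,e^1(vK+wY)\Phi-2vF\,\bar e^0M\Phi .
\end{aligned}
\tag{19}
$$

The four terms are orthogonal.

Since $\|d\Omega\|^2$ is the same for all unit vectors $\Phi\in V_\ell$, we may average it over an orthonormal basis. By Schur's lemma, terms linear in the generators average to zero, and so do cross terms between $so(5)$ and the $\mathbf 5$. For a generator $T$ in $so(5)$ or in the $\mathbf 5$, the average of $T^\dagger T$ is respectively $\kappa_{10}$ or $\kappa_5$ times ${\rm tr}\,T^\dagger T$, with the trace taken over $4\times4$ matrices. The Casimirs of $so(5)$ and $so(6)$ are $\ell(\ell+3)$ and $n(n+4)=N^2-4$, so

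$$
10\,\kappa_{10}=\ell(\ell+3),\qquad 5\,\kappa_5=N^2-4-\ell(\ell+3).
\tag{20}
$$

The traces are $8,4,2,2$ for $K,M,S,D$, and $8,2,1$ for $Y,Z,X$. Adding the four terms of (19) in order, the average of $|d\Omega|^2$ is

$$
8\big|\tfrac12\dot F+NvF\big|^2+\Big[(16+16+16+32)\,v^2\kappa_{10}+(8+16+16)\,w^2\kappa_5\Big]|F|^2 ,
\tag{21}
$$

while $|\Omega|^2=4|F|^2$.

Now set $F=z^{-2N}\phi$, so that $\dot F+2NvF=z^{-2N}\dot\phi$, and use $v^2-w^2=1/r^2$. Up to a common constant,

$$
\|\Omega\|^2=\int\frac{dz}{z^5}|\phi|^2,\qquad
\langle\Omega,\Delta\Omega\rangle=\int\frac{dz}{z^5}\Big[|\dot\phi|^2+\Big(\frac{4\ell(\ell+3)}{r^2}+4(N^2-4)w^2\Big)|\phi|^2\Big].
\tag{22}
$$

In terms of $h=r^2/z^2$, the radial Hamiltonian is therefore

$$
\boxed{\ \mathcal H_\ell=-z^5\,\partial_z\,\frac{h}{z^5}\,\partial_z+\frac1h\Big[\frac{4\ell(\ell+3)}{z^2}+\frac{4(N^2-4)\zeta^2}{z^6}\Big],\qquad h=\sqrt{1+\frac{\zeta^2}{z^4}}\ }
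\tag{23}
$$

The zero-energy solutions behave as $z^{4\pm2N}$ at $z\to0$ and as $z^{3\pm(2\ell+3)}$ at $z\to\infty$. At each end one of them is not normalizable. By Weyl's criterion $\mathcal H_\ell$ is essentially self-adjoint, and there is no boundary condition to choose. There is no zero mode with $J=1$, since by (22) it would have constant $\phi$.

We conclude that on the singlets orthogonal to the zero modes,

$$
\Delta\ \cong\ \bigoplus_{\ell=0}^{N-2}\ \mathbf 1_{16}\otimes\mathbf 1_{V_\ell}\otimes\mathcal H_\ell .
\tag{24}
$$

Including the center of mass, each $\ell$ gives $256\dim V_\ell$ states at each $k^2>0$. The $SU(2)_L$ triplets with $J=\pm1$ among them have the quantum numbers of the gravitons of section 2.2.

Equation (23) can be checked independently of the fermion algebra. Functions on $\mathcal M$ are extremal weight states of $V_{N-1}$, which occurs only in the multiplet $\ell=N-2$. The radial scalar Laplacian must therefore be intertwined with $\mathcal H_{N-2}$. Let $\tau=r^2/\zeta$. The equation $\Delta G=k^2G$ for a function, and the equation $\mathcal H_{N-2}\phi=k^2\phi$ with $\phi=(\tau^2-1)^{1+N/2}H$, read

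$$
\begin{aligned}
&(\tau^2-1)G''+2(N-1)\tau G'+\tfrac14\zeta k^2\tau G=0,\\
&(\tau^2-1)H''+2(N+1)\tau H'+2NH+\tfrac14\zeta k^2\tau H=0 .
\end{aligned}
\tag{25}
$$

Dividing the first equation by $\tau$ and differentiating twice shows that $H=G''/\tau$ solves the second.

### 3.3 The threshold bound state

Hitchin [15] proved that $\mathcal M$ carries a nonzero square integrable harmonic form, and that every such form is closed, $SU(N)$ invariant and annihilated by $so(5)$. Explicit forms for $N=3,4$ were found in [12]. We now determine the zero modes for all $N$.

There are none with $J=1$, and hence none with $J=-1$ by complex conjugation. The remaining $so(5)$ singlets come from $\mathbf 1_0\otimes V_0$ and $\mathbf 5_0\otimes V_1$. Let $\Phi_0$ be a unit vector in $V_0$. Then

$$
\begin{aligned}
\Omega_0={}&F_0\,(e^0\bar e^0-e^1\bar e^1)\Phi_0\\
&+F_1\Big[Y+(e^0\bar e^0+e^1\bar e^1)X+e^0e^1Z^\dagger-\bar e^0\bar e^1Z-\tfrac14e^0\bar e^0e^1\bar e^1Y^\dagger\Big]\Phi_0 .
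\end{aligned}
\tag{26}
$$

The coefficients in the bracket are fixed by requiring that the Kähler forms annihilate $\Omega_0$. For this one uses $[X,K]=[Z^\dagger,M]=[\bar M,Z]=Y$ and $[K,Y^\dagger]=8X$, where $\bar M=\bar\xi\bar\chi=2T_{23}$.

By (14) and (18), the coefficient of $e^0$ alone in $d\Omega_0$ is

$$
\Big\{\big[\tfrac12\dot F_1+(n+1)vF_1+wF_1X\big]Y-(vK+wY)(F_0+F_1X)-2vF_1MZ^\dagger\Big\}\Phi_0 .
$$

Since $[X,Y]=K$ annihilates $\Phi_0$, this equals $[\frac12\dot F_1+(N+2)vF_1-wF_0]\,Y\Phi_0$. The coefficient of $e^0e^1\bar e^1$, projected on $\Phi_0$, is

$$
-\tfrac12\dot F_0-(nv+2u)F_0+wF_1\big\langle X^2+ZZ^\dagger+\tfrac14YY^\dagger\big\rangle ,
$$

and the expectation value is $5\kappa_5=N^2-4$.

Both expressions must vanish. Using $\frac12\partial_t=w(\tau^2-1)\partial_\tau$, $v=w\tau$ and $u=w(\tau^2-1)/\tau$, we get for $N\ge3$

$$
(\tau^2-1)F_1'+(N+2)\tau F_1=F_0,\qquad
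(\tau^2-1)F_0'+\Big(N\tau-\frac2\tau\Big)F_0=(N^2-4)F_1 .
\tag{27}
$$

The two independent solutions are

$$
F_0=\frac{\tau^2\pm N\tau+1}{\tau^2(\tau\pm1)^N},\qquad F_1=\frac1{\tau(\tau\pm1)^N}.
\tag{28}
$$

The lower sign is not normalizable at $\tau=1$. For $N=2$ the $F_1$ term is absent, and the second equation gives $F_0=\tau^{-2}$, in agreement with (28). So the zero mode, whose existence is guaranteed by [15], is unique and is given by the upper sign. With the center of mass states it forms one tensor multiplet. Together with (24), this accounts for all the singlet states.

## 4 M5 branes at finite N

### 4.1 The metric

Define

$$
y=\frac{4\pi N}{z^2},\qquad y_0=\frac{4\pi N}{\zeta},
\tag{29}
$$

so that $h=\sqrt{1+y^2/y_0^2}$. The first relation is the usual one between the Poincaré coordinate of $AdS_7$ and the distance from the branes. The metric $dy^2/h^2+y^2d\Omega_4^2$ is that of the hyperbolic space $H^5$ of radius $y_0$. On harmonics of degree $\ell$ its Laplacian is

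$$
\nabla^2_{H^5}=\frac h{y^4}\,\partial_y\,y^4h\,\partial_y-\frac{\ell(\ell+3)}{y^2}.
$$

Using $z\partial_z=-2y\partial_y$ in (23), the equation $\mathcal H_\ell\phi=k^2\phi$ becomes

$$
\Big(-\nabla_{H^5}^2+\frac{N^2-4}{y_0^2}\Big)\phi=k^2f_N\,\phi,\qquad f_N=\frac{\pi N h}{y^3}.
\tag{30}
$$

The norm in (22) becomes the Klein–Gordon norm $\int_{H^5}f_N|\phi|^2$.

Now insert the value (9) of $\zeta$. Then $y_0=NR/b$ and $(N^2-4)/y_0^2=b_N^2/R^2$. By (6), equation (30) is exactly $\Box\phi=0$ on the metric (1), (2). This is the result stated in the introduction.

As $N\to\infty$ at fixed $b$, $R$ and $y$, the transverse space becomes flat and (30) reduces to the supergravity equation (7). The term $b^2/R^2$ comes from the $(dx^+)^2$ component of the metric in (7), and from the $so(6)$ Casimir of the fermions in (30). The two agree at large $N$ only for the normalization (9), which was obtained without reference to $\Delta$.

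At finite $N$ the harmonic function is replaced by a solution of $(\nabla^2_{H^5}+4/y_0^2)f_N=0$. The region $y\to\infty$ is the zero section $\mathbb{CP}^{N-1}$ of $\mathcal M$. The curvature invariants of (3) equal those of $AdS_7\times S^4$ everywhere [3], so they do not signal any scale at which the solution should be corrected. Nevertheless, the corrections in (1) are of order one for $y\gtrsim y_0$.

Note that $y_0$ depends on $R$. The metric (1) is the geometry seen by a graviton with $P^+=1/R$, and we do not claim that it solves the two-derivative field equations.

The bound state can also be located in this geometry. Put $y=y_0\sinh\sigma$, so that $\tau=\coth\sigma$, and let $s=N\sigma$. The form (26) has $|\Omega_0|^2=8[F_0^2+(N^2-4)F_1^2]$. At large $N$ its radial probability distribution is therefore proportional to

$$
e^{-2s}\big[(1+s)^2+s^2\big]\,s\,ds,\qquad s\simeq by/R .
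\tag{31}
$$

The tensor multiplet, which sits at the boundary when $\zeta=0$ [4], is now supported at $y\sim R/b$. This lies well inside the region $y\ll y_0$.

### 4.2 Scattering of polarized gravitons

A wave sent in from $y=0$ is totally reflected, so at each $k^2>0$ and each $\ell$ there is a single phase shift. Set

$$
\lambda=(\ell+1)(\ell+2),\qquad E=\frac{\pi Nb\,k^2}{R}=\frac{N\zeta k^2}4,\qquad \psi=y^2\phi .
$$

We use $s=by/R$ in (7) and $s=N\sigma$ in (30). Both equations then take the form

$$
\psi''=\Big[W(s)+\frac\lambda{s^2}-\frac E{s^3}\Big]\psi .
\tag{32}
$$

Supergravity has $W=1$, while the matrix model has

$$
W_N=1-\frac{\lambda}{N^2}\,g_1(\sigma)+\frac{E}{N^3}\,g_2(\sigma),\qquad
g_1=\frac1{\sigma^2}-\frac1{\sinh^2\sigma},\qquad g_2=\frac1{\sigma^3}-\frac{\cosh\sigma}{\sinh^3\sigma}.
\tag{33}
$$

Let $W$ be any bounded continuous function with a positive lower bound. In the variable $\rho=2\sqrt{E/s}$, the function $s^{-3/4}\psi$ obeys a Schrödinger equation with unit energy and potential

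$$
V(\rho)=\frac{(2\ell+3)^2-\frac14}{\rho^2}+\frac{64E^2W}{\rho^6}.
\tag{34}
$$

In both theories $\rho-kz\to0$ as $z\to\infty$. The solution that decays at $s\to\infty$ can be normalized so that

$$
\psi\simeq s^{3/4}\sin\big(\rho-\pi\ell-\tfrac{5\pi}4+\delta\big),\qquad s\to0 .
\tag{35}
$$

We fix the branch of $\delta$ by continuity in $W$, with $\delta\to0$ as $W$ tends to zero through constants. Denote the supergravity and matrix model phase shifts by $\delta_\ell^{\rm sg}(E)$ and $\delta_\ell^{(N)}(E)$.

Two properties of $\delta$ are needed. First, (34) depends on $E$ and $W$ only through $E^2W$. A constant $W=m^2$ therefore gives $\delta=\delta^{\rm sg}_\ell(mE)$. Second, let $W$ depend linearly on a parameter $\beta$. Then $(\psi\,\partial_\beta\psi'-\psi'\partial_\beta\psi)'=\psi^2\,\partial_\beta W$. Integrating this with the help of (35) gives

$$
\frac{d\delta}{d\beta}=-\frac1{\sqrt E}\int_0^\infty\psi^2\,\partial_\beta W\,ds .
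\tag{36}
$$

In particular, $\delta$ decreases when $W$ increases.

It remains to bound $g_1$ and $g_2=-g_1'/2$. Clearly $g_1>0$. We also have $g_2\ge0$, because $\sinh\sigma\cosh^{-1/3}\sigma$ has derivative $\frac23\cosh^{2/3}\sigma+\frac13\cosh^{-4/3}\sigma\ge1$ and is thus at least $\sigma$. The partial fraction expansion $g_1=-\sum_{j\neq0}(\sigma-i\pi j)^{-2}$ gives $g_1(0)=\frac13$, $g_2(0)=0$ and

$$
g_1\le\frac13,\qquad g_2\le\sum_{j\ge1}\frac2{\pi^3j^3}<\frac1{12},\qquad |g_2'|\le\sum_{j\ge1}\frac6{\pi^4j^4}=\frac1{15}.
\tag{37}
$$

Hence $1-\lambda/(3N^2)\le W_N\le1+E/(12N^3)$. The lower bound exceeds $\frac23$, since $\lambda\le N(N-1)$. By (36), for all $N\ge2$, $\ell\le N-2$ and $E>0$,

$$
\boxed{\ \delta_\ell^{\rm sg}\Big(E\sqrt{1+\tfrac{E}{12N^3}}\Big)\ \le\ \delta_\ell^{(N)}(E)\ \le\ \delta_\ell^{\rm sg}\Big(E\sqrt{1-\tfrac{(\ell+1)(\ell+2)}{3N^2}}\Big)\ }
\tag{38}
$$

The exact phase shift thus equals the supergravity one at a shifted value of $E$. The relative shift is small whenever $\ell\ll N$ and $E\ll N^3$.

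The upper bound in (38) also gives the leading correction. Let $m^2=1-\lambda/(3N^2)$. The last inequality in (37) implies $g_2\le\sigma/15$ and $\frac13-g_1\le\sigma^2/15$, so

$$
0\le W_N-m^2\le\frac{\lambda s^2+Es}{15N^4}.
\tag{39}
$$

Fix $E$ and $\ell$, and interpolate linearly between $m^2$ and $W_N$. Choose $s_0$ such that $E/s_0^3=5/12$. For $s\le s_0$ the potential (34) is integrable in $\rho$, uniformly in $N$ and $\beta$. By Gronwall's inequality, $s^{-3/4}\psi$ is uniformly bounded there. For $s\ge s_0$ the bracket in (32) is at least $\frac14$, so $|\psi(s)|\le|\psi(s_0)|\,e^{-(s-s_0)/2}$.

Equations (36) and (39) now give $\delta_\ell^{(N)}(E)=\delta_\ell^{\rm sg}(mE)+O(N^{-4})$. Expanding $m$, we obtain

$$
\delta_\ell^{(N)}(E)=\delta_\ell^{\rm sg}(E)-\frac{(\ell+1)(\ell+2)}{6N^2}\,E\,\frac{d\delta_\ell^{\rm sg}}{dE}+O(N^{-4}).
\tag{40}
$$

There is no term of order $1/N$. The leading correction is of order $(l_p/L)^6$, where $L=2(\pi N)^{1/3}l_p$ is the $AdS_7$ radius, and this is the order at which higher-derivative terms first enter the eleven-dimensional action. On the supergravity side we have derived the wave equation only for the polarizations of section 2.2. In the matrix model, (24) shows that the same phase shifts govern every singlet scattering state.
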